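\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zu}{\hat{\mathbb Z}^\times}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\E}{\mathcal E}

\title{On the problem of Schinzel and W\'ojcik over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and let $\alpha$, $\beta$ be elements of $K^\times$ of infinite order. The problem of Schinzel and W\'ojcik asks whether $\alpha$ and $\beta$ have the same order modulo infinitely many primes of $K$. We show that this holds for all irrational $\alpha$ and $\beta$ if $K$ has degree at least $3$ and doubly transitive Galois group. For an arbitrary number field, we show that it holds for all but finitely many pairs in any finitely generated subgroup of $K^\times$. The results are unconditional.
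\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $d$. Let $\alpha$ and $\beta$ be elements of $K^\times$ which are not roots of unity. If both are units at the prime $\p$ of $K$, we may compare the multiplicative orders of their reductions. We study the set
$$\E=\{\p :\;\; \ord(\alpha \bmod \p)=\ord(\beta \bmod \p)\}.$$
The problem of Schinzel and W\'ojcik over $K$ is to prove that $\E$ is always infinite.

Schinzel and W\'ojcik solved this problem for $K=\Q$ in 1992 (\cite{SW}). W\'ojcik studied it over number fields assuming Schinzel's Hypothesis H (\cite{Wojcik}). Just and Pollack solved it for the integers of an imaginary quadratic field (\cite{JP}). Thus these unconditional solutions concern only the fields with finitely many units.

By the Galois group of $K$ we mean the Galois group over $\Q$ of its normal closure, which permutes the $d$ embeddings of $K$. Our first result is the following:

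\begin{thm}\label{generic}
Let $K$ be a number field of degree $d\geq 3$ whose Galois group is doubly transitive. Then for all $\alpha$, $\beta$ in $K\setminus\Q$ the set $\E$ is infinite.
\end{thm}

The assumption holds in the generic case where the Galois group is the symmetric group. It also holds for $\Q(\sqrt[d]{2})$ if $d$ is an odd prime. Without any assumption on the field we have:

\begin{thm}\label{finite}
Let $K$ be a number field and let $S$ be a finite set of primes of $K$.
\begin{enumerate}
\item[(i)] The set $\E$ is infinite for all but finitely many pairs $(\alpha,\beta)$ of $S$-units of infinite order.
\item[(ii)] Fix $\alpha$ in $K^\times$ of infinite order. The set $\E$ is infinite for every non-zero $S$-integer $\beta$ of infinite order outside a finite and effectively computable set.
\end{enumerate}
\end{thm}

Theorem~\ref{finite} rests on the fact that a single prime is enough to produce infinitely many. We write $\varphi$ for Euler's function.

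\begin{thm}\label{oneprime}
Let $K$ be a number field of degree $d$ and let $\alpha$, $\beta$ be elements of $K^\times$ of infinite order. Suppose that modulo some prime of $K$ they have the same order $m$, and that $\varphi(m)>(d!)^2$. Then $\E$ is infinite.
\end{thm}

We also prove that $\E$ is infinite for algebraic integers whose corresponding conjugates lie on the same side of the unit circle, for instance for two Pisot numbers generating the same field. See Theorem~\ref{sameside}.

We do not solve the problem for every pair in every number field. We cannot rule out the finitely many exceptions in Theorem~\ref{finite}, and Theorem~\ref{generic} does not cover the case where exactly one of $\alpha$, $\beta$ is rational. See Remark~\ref{limit}.

To produce primes in $\E$, we use the idea of Schinzel and W\'ojcik of factoring $\alpha^\ell-\beta$ for a rational prime $\ell$ and reducing the factorization modulo $\ell$. Just and Pollack adapted this idea to imaginary quadratic fields, and Theorem~\ref{sameside} extends their result. Here we let the Frobenius at $\ell$ run through the whole absolute Galois group of $\Q$. If $\E$ is finite, this gives one identity for each automorphism (Theorem~\ref{identity}), and we compare these identities with each other. For Theorem~\ref{finite} we also need the bound of Corvaja and Zannier on greatest common divisors (\cite{CZ}, extending \cite{BCZ}) and, for multiplicatively dependent pairs, a result of Perucca (\cite{Perucca}).

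For three or more rational numbers, see \cite{PS} and \cite{Jarviniemi}, which assume the Generalized Riemann Hypothesis, and see \cite{AP} for unconditional variants. The recent preprints \cite{OA1} and \cite{OA2} concern primitive roots for rational bases, and a proof of the extended Riemann hypothesis is announced in \cite{ERH}. We have not verified these preprints and we make no use of them.

\section{Preliminaries}\label{preliminaries}

We fix $\bar\Q\subset\mathbb C$. Call $L$ the normal closure of $K$ in $\bar\Q$. Call $\chi:\Gal(\bar\Q/\Q)\rightarrow\Zu$ the cyclotomic character, which is surjective, and write $U=\chi(\Gal(\bar\Q/L))$. This is an open subgroup of $\Zu$. For a positive integer $m$, call $U(m)$ the group of those elements of $\Zu$ which are congruent to $1$ modulo $m$. By Galois theory we have
\begin{equation}\label{index}
[U:U\cap U(m)]=[L(\mu_m):L]\geq \varphi(m)/d!.
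\end{equation}
We write $\N\p$ for the norm of a prime $\p$ of $K$, $v_\p$ for its valuation and $\mathcal O_\p$ for the completed local ring.

From now on $\alpha$ and $\beta$ are elements of $K^\times$ of infinite order. Call $T$ the finite set of primes of $K$ at which $\alpha$ or $\beta$ is not a unit. By definition, $\E$ is disjoint from $T$. We say that the pair $(\alpha,\beta)$ is \emph{exceptional} if $\E$ is finite. This property is not affected by a finite extension of $K$.

Let $\p\notin T$. Since $\mathcal O_\p^\times$ is a profinite group, $\alpha^u$ is defined in $\mathcal O_\p^\times$ for every $u\in\hat\Z$. For $u\in\Zu$ we put
$$w_\p(u)=v_\p(\alpha^u-\beta)\in\{0,1,2,\ldots,\infty\}.$$
For $k\geq 1$, call $m_{\p,k}$ the order of $\alpha$ modulo $\p^k$.

\begin{lem}\label{cosets}
Let $\p\notin T$ and let $k\geq 1$. The set $\{u\in\Zu: w_\p(u)\geq k\}$ is either empty or a coset of $U(m_{\p,k})$. If it is not empty then $\p$ belongs to $\E$. The set $\{u\in\Zu: w_\p(u)=\infty\}$ is closed and has empty interior.
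\end{lem}
\begin{proof}
We have $\alpha^u\equiv\alpha^{u'} \pmod{\p^k}$ if and only if $u\equiv u' \pmod{m_{\p,k}}$, which proves the first assertion. The second one holds because raising to a power $u\in\Zu$ preserves the order. Since $\alpha$ is not a root of unity, $m_{\p,k}$ goes to infinity with $k$. So the last set is an intersection of closed sets whose Haar measure goes to zero.
\end{proof}

The next lemma is a form of B.~H.~Neumann's lemma on coverings by cosets (\cite{Neumann}).

\begin{lem}\label{covering}
Let $V$ be a profinite abelian group and let $H$ be an open subgroup. Suppose that $V$ is the union of $H$ and of at most $r-1$ cosets of open subgroups, and that none of these cosets contains $1$. Then $[V:H]\leq r!$.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. One of the sets of the covering has Haar measure at least $1/r$. If it is $H$, we are done. Otherwise it is a coset of a subgroup $V'$ of index at most $r$, and it is disjoint from $V'$ because it does not contain $1$. Then $V'$ is covered by its intersections with the remaining sets. By induction we get $[V':H\cap V']\leq (r-1)!$.
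\end{proof}

\begin{lem}\label{dependent}
If $\alpha$ and $\beta$ are multiplicatively dependent then $(\alpha,\beta)$ is not exceptional.
\end{lem}
\begin{proof}
We use the following special case of the results of \cite{Perucca}: if $\delta$ is an element of infinite order in the multiplicative group of a number field and $\Sigma$ is a finite set of rational primes, then there is a positive density of primes modulo which the order of $\delta$ is not divisible by any element of $\Sigma$.

The group generated by $\alpha$ and $\beta$ has rank one. So we can write $\alpha=\zeta\gamma^a$ and $\beta=\zeta'\gamma^b$, where $\zeta$, $\zeta'$ are roots of unity and $a$, $b$ are coprime non-zero integers. Let $\Sigma$ consist of the primes dividing $ab$ or the order of $\zeta$ or the order of $\zeta'$. For $\ell\in\Sigma$, call $\zeta_\ell$ and $\zeta'_\ell$ the $\ell$-primary components of $\zeta$ and $\zeta'$.

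We choose a root of unity $\theta_\ell$ of $\ell$-power order such that $\zeta_\ell\theta_\ell^a$ and $\zeta'_\ell\theta_\ell^b$ have the same order. If $\ell$ does not divide $ab$, any $\theta_\ell$ of sufficiently large order will do. If $\ell$ divides $ab$ then it does not divide $a-b$, and we solve $\theta_\ell^{a-b}=\zeta'_\ell/\zeta_\ell$.

Write $\theta=\prod_{\ell\in\Sigma}\theta_\ell$ and $\delta=\gamma/\theta$. Then $\alpha=\zeta\theta^a\delta^a$ and $\beta=\zeta'\theta^b\delta^b$, where $\zeta\theta^a$ and $\zeta'\theta^b$ have the same order $t$ and the prime divisors of $t$ are in $\Sigma$. For infinitely many primes of $K(\theta)$ not dividing $t$, the reduction of $\delta$ has an order $m$ with no prime divisor in $\Sigma$. Modulo such a prime, both $\alpha$ and $\beta$ have order $tm$.
\end{proof}

Finally we state two results from diophantine approximation, which are only needed for Theorem~\ref{finite}(i). Let $S$ be a finite set of primes of $K$. Call $h$ the logarithmic Weil height relative to $K$, that is $d$ times the absolute height.

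\begin{thm}[Corvaja and Zannier, {\cite{CZ}}]\label{gcd}
For every $\varepsilon>0$, all but finitely many pairs $(x,y)$ of multiplicatively independent $S$-units satisfy
$$\sum_{\p\notin S}\min\{v_\p(x-1),v_\p(y-1)\}\log\N\p\;\leq\;\varepsilon\max\{h(x),h(y)\}.$$
\end{thm}

\begin{lem}\label{large}
There exists a constant $c$ such that every $S$-unit $x\neq 1$ satisfies
$$\sum_{\p\notin S}v_\p(x-1)\log\N\p\;\geq\;\tfrac12\, h(x)-c.$$
\end{lem}
\begin{proof}
The height of $1/(x-1)$ is at least $h(x)-d\log 2$, and the sum in the statement is the contribution to this height of the primes outside $S$. Let $v$ be one of the finitely many remaining places and let $\kappa>0$. Then $\log|1-x|_v\geq-\kappa h(x)$ for all but finitely many $S$-units $x$, see \cite[Section 5.4]{BG}. It suffices to take $\kappa$ small.
\end{proof}

\section{On the exceptional pairs}

In this section we find necessary conditions for a pair to be exceptional. For $\sigma$ in $\Gal(\bar\Q/\Q)$ define
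$$\Delta_\sigma=\prod_{\tau:K\rightarrow L}\big(\sigma\tau(\alpha)-\tau(\beta)\big),$$
where $\tau$ runs through the $d$ embeddings of $K$. This element of $L$ depends only on the restriction of $\sigma$ to $L$. We also define two positive rational numbers:
$$A=\prod_{v_\p(\alpha)>0}\N\p^{\,v_\p(\beta)}\prod_{v_\p(\alpha)=0}\N\p^{\,\min\{0,v_\p(\beta)\}},\qquad\quad D=\prod_{v_\p(\alpha)<0}\N\p^{-v_\p(\alpha)}.$$

\begin{thm}\label{identity}
Let $(\alpha,\beta)$ be an exceptional pair. Then $w_\p(u)$ is finite for every $\p\in\E$ and for every $u\in\Zu$. Write
$$\Psi(u)=\prod_{\p\in\E}\N\p^{\,w_\p(u)}.$$
The function $\Psi$ is constant on each coset of $U$. For every $\sigma$ in $\Gal(\bar\Q/\Q)$ we have
\begin{equation}\label{main}
\Delta_\sigma=\pm\,\frac{A}{D}\,\Psi(\chi(\sigma)).
\end{equation}
In particular, $\Delta_\sigma$ is a non-zero rational number whose absolute value depends only on $\chi(\sigma)$.
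\end{thm}

\begin{proof}
Until the last step we allow the value $\Psi(u)=\infty$.

\textit{First step.} We factor the norm of $\alpha^\ell-\beta$, where $\ell$ is a rational prime. We suppose $\ell$ so large that $\alpha^\ell\neq\beta$, that no prime in $T$ divides $\ell$, and that $\ell>|v_\p(\beta)|$ for every $\p$.

For $\p\in T$ the elements $\alpha^\ell$ and $\beta$ have different valuations, so we find:
$$v_\p(\alpha^\ell-\beta)=\begin{cases} v_\p(\beta) &\text{if } v_\p(\alpha)>0\\ \min\{0,v_\p(\beta)\} &\text{if } v_\p(\alpha)=0\\ \ell\, v_\p(\alpha) &\text{if } v_\p(\alpha)<0.\end{cases}$$
Thus the primes in $T$ contribute the factor $AD^{-\ell}$ to the norm.

Now let $\p$ be a prime outside $T\cup\E$ which divides $\alpha^\ell-\beta$. Modulo $\p$, the order of $\alpha^\ell$ is that of $\beta$, so it differs from the order of $\alpha$. Then $\ell$ divides the order of $(\alpha \bmod \p)$ and hence $\N\p\equiv 1\pmod\ell$. We obtain
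\begin{equation}\label{factor}
\N_{K/\Q}(\alpha^\ell-\beta)=\pm\, A\,D^{-\ell}\,R_\ell\prod_{\p\in\E}\N\p^{\,v_\p(\alpha^\ell-\beta)},
\end{equation}
where $R_\ell$ is a positive integer congruent to $1$ modulo $\ell$.

\textit{Second step.} Let $\sigma$ be in $\Gal(\bar\Q/\Q)$ and write $u=\chi(\sigma)$. We prove \eqref{main} under the assumption that $\Psi(u)$ is finite.

Since $\E$ is finite, we can take a common multiple $M$ of the integers $m_{\p,\,w_\p(u)+1}$ for $\p\in\E$. If $\ell\equiv u\pmod M$ then $v_\p(\alpha^\ell-\beta)=w_\p(u)$ for every $\p\in\E$, so the last product in \eqref{factor} equals $\Psi(u)$.

By the Chebotarev Density Theorem, there are infinitely many primes $\mathfrak l$ of $L(\mu_M)$ whose Frobenius over $\Q$ is the restriction of $\sigma$. Let $\ell$ be the rational prime below such an $\mathfrak l$, and suppose that it is large. We have $\ell\equiv u\pmod M$. For every embedding $\tau$ we have $\tau(\alpha)^\ell\equiv\sigma\tau(\alpha)\pmod{\mathfrak l}$. Furthermore $D^\ell\equiv D\pmod \ell$. So the reduction of \eqref{factor} gives
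$$\Delta_\sigma\equiv\pm\,\frac{A}{D}\,\Psi(u)\pmod{\mathfrak l}.$$
Apart from the sign, neither side depends on $\mathfrak l$. One of the two signs occurs for infinitely many $\mathfrak l$, and for that sign the congruence is an equality.

\textit{Third step.} Fix a coset $\chi(\sigma)U$. Its elements are of the form $\chi(\sigma\rho)$ with $\rho$ in $\Gal(\bar\Q/L)$, and we have $\Delta_{\sigma\rho}=\Delta_\sigma$. By the second step, the only finite value that $\Psi$ can take on this coset is $D|\Delta_\sigma|/A$.

It remains to exclude the value $\infty$. By Lemma~\ref{cosets} and because $\E$ is finite, $\Psi$ is finite on a dense subset of $\Zu$. Suppose that $w_\p(u)=\infty$ for some $\p\in\E$ and some $u$ in the coset. For every $k\geq 1$, the elements $u'$ of the coset with $w_\p(u')\geq k$ form a non-empty open set. One of them satisfies $2^k\leq\Psi(u')<\infty$. This is impossible for large $k$.
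\end{proof}

\begin{thm}\label{bounded}
Let $(\alpha,\beta)$ be an exceptional pair. Let $\p\notin T$ and let $k\geq 1$. If $\alpha$ and $\beta$ generate the same subgroup of $(\mathcal O_\p/\p^k)^\times$ then the order $m$ of this subgroup satisfies $\varphi(m)\leq (d!)^2$.
\end{thm}
\begin{proof}
Since $\Zu$ surjects onto $(\Z/m\Z)^\times$, there exists $u\in\Zu$ such that $w_\p(u)\geq k$. In particular $\p$ belongs to $\E$. Call $p$ the rational prime below $\p$ and write $H=U\cap U(m)$. For every $\q\in\E$ over $p$ and different from $\p$, define
$$B_\q=\{z\in U:\; w_\q(uz)>w_\q(u)\}.$$
By Lemma~\ref{cosets}, $B_\q$ is either empty or a coset of an open subgroup of $U$. It does not contain $1$. There are at most $d-1$ such sets.

We claim that $U$ is the union of $H$ and of the sets $B_\q$. Suppose that $z\in U$ lies in none of them. Since $z\notin H$, Lemma~\ref{cosets} gives $w_\p(uz)<k\leq w_\p(u)$. For the other primes $\q\in\E$ over $p$ we have $w_\q(uz)\leq w_\q(u)$. Then the $p$-adic valuation of $\Psi(uz)$ is smaller than that of $\Psi(u)$, which contradicts Theorem~\ref{identity}.

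By Lemma~\ref{covering} we have $[U:H]\leq d!$, and we conclude by \eqref{index}.
\end{proof}

\begin{cor}\label{divides}
Call $C$ the least common multiple of the positive integers $m$ such that $\varphi(m)\leq (d!)^2$. Let $(\alpha,\beta)$ be an exceptional pair and let $x$ be either $\alpha\beta$ or $\alpha/\beta$. Then for every $\p\notin T$ we have
$$v_\p(x-1)\leq\min\{v_\p(\alpha^C-1),\,v_\p(\beta^C-1)\}.$$
\end{cor}
\begin{proof}
If $x\equiv 1\pmod{\p^k}$ then $\beta\equiv\alpha^{\pm1}\pmod{\p^k}$. By Theorem~\ref{bounded}, the common order of $\alpha$ and $\beta$ modulo $\p^k$ divides $C$.
\end{proof}

\section{On the infinitude of the set of primes}

Theorem~\ref{oneprime} follows from the case $k=1$ of Theorem~\ref{bounded}, because two elements of the same order in the multiplicative group of a finite field generate the same subgroup. We now prove the other two theorems of the introduction.

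\begin{proof}[Proof of Theorem~\ref{generic}]
Write $G=\Gal(L/\Q)$ and let $\tau_1,\ldots,\tau_d$ be the embeddings of $K$. We view $G$ as a permutation group by setting $\sigma\tau_j=\tau_{\sigma(j)}$. Write $\alpha_i=\tau_i(\alpha)$ and $\beta_j=\tau_j(\beta)$.

\textit{First step.} Being doubly transitive, $G$ is primitive. So the only proper subfield of $K$ is $\Q$ and we have $K=\Q(\alpha)=\Q(\beta)$. In particular, the $\alpha_i$ are distinct and the $\beta_j$ are distinct. The group $G$ is not abelian, because a transitive abelian group has order $d<d(d-1)$. This has two consequences: $\alpha$ and $\beta$ are not roots of unity, and the commutator subgroup $G'$ is transitive, since it is a non-trivial normal subgroup of a primitive group.

\textit{Second step.} Suppose that $(\alpha,\beta)$ is exceptional. Every difference $\alpha_i-\beta_j$ is a factor of some $\Delta_\sigma$, so it is non-zero by Theorem~\ref{identity}. Write $\lambda_{ij}=\log|\alpha_i-\beta_j|$ and call $\Lambda$ the sum of all the $\lambda_{ij}$. For $\sigma\in G$ define
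$$F(\sigma)=\log|\Delta_\sigma|=\sum_{j=1}^d\lambda_{\sigma(j)j}.$$
Every $\rho\in G'$ lifts to a product of commutators in $\Gal(\bar\Q/\Q)$, on which $\chi$ takes the value $1$. By Theorem~\ref{identity} we deduce that $F(\rho\sigma)=F(\sigma)$. Taking the average over $\rho$ in the transitive group $G'$, we find $F(\sigma)=\Lambda/d$ for every $\sigma\in G$.

\textit{Third step.} Fix $i$ and $j$, and take the average of $F$ over those $\sigma$ which map $j$ to $i$. By double transitivity, for every $l\neq j$ the index $\sigma(l)$ takes each value $k\neq i$ equally often. Call $r_i=\sum_l\lambda_{il}$ and $s_j=\sum_k\lambda_{kj}$. We obtain
$$\frac{\Lambda}{d}\;=\;\lambda_{ij}+\frac{1}{d-1}\sum_{k\neq i,\; l\neq j}\lambda_{kl}\;=\;\frac{d\,\lambda_{ij}+\Lambda-r_i-s_j}{d-1}.$$
Thus $\lambda_{ij}$ is the sum of a function of $i$ and a function of $j$. In other words, there exist positive real numbers $X_i$ and $Y_j$ such that
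$$|\alpha_i-\beta_j|=X_iY_j\qquad\text{for all $i$ and $j$.}$$

\textit{Fourth step.} Consider the complex numbers $a_i=1/(\alpha_i-\beta_3)$ for $i=1,2,3$ and $b_j=1/(\beta_j-\beta_3)$ for $j=1,2$. We have
$$|a_i-b_j|=\frac{|\alpha_i-\beta_j|}{|\alpha_i-\beta_3|\,|\beta_j-\beta_3|}=\frac{Y_j}{Y_3\,|\beta_j-\beta_3|},$$
which does not depend on $i$. So the three distinct points $a_1$, $a_2$, $a_3$ lie on a circle with center $b_1$ and also on a circle with center $b_2$. This is impossible because $b_1\neq b_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $C$ be as in Corollary~\ref{divides}. It is even and it depends only on $d$.

(i) Let $(\alpha,\beta)$ be an exceptional pair of $S$-units, so that $T\subseteq S$. By Lemma~\ref{dependent}, $\alpha$ and $\beta$ are multiplicatively independent. Write $\eta=\max\{h(\alpha),h(\beta)\}$. The product of $\alpha\beta$ and $\alpha/\beta$ is $\alpha^2$ and their quotient is $\beta^2$. Hence one of these two numbers, call it $x$, satisfies $h(x)\geq\eta$. Lemma~\ref{large} and Corollary~\ref{divides} give
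$$\tfrac12\,\eta-c\;\leq\;\sum_{\p\notin S}\min\{v_\p(\alpha^C-1),v_\p(\beta^C-1)\}\log\N\p.$$
Apply Theorem~\ref{gcd} to $(\alpha^C,\beta^C)$ with $\varepsilon=1/(4C)$. Apart from finitely many pairs $(\alpha,\beta)$, the right-hand side is at most $\eta/4$ and therefore $\eta\leq 4c$. We conclude because $K$ has only finitely many elements of bounded height.

(ii) Enlarge $S$ so that $\alpha$ and $\alpha^C-1$ are $S$-units. Let $\beta$ be an $S$-integer such that $(\alpha,\beta)$ is exceptional. We show that $x=\alpha-\beta$ and $y=\alpha\beta-1$ are units at every $\p\notin S$. This is clear if $v_\p(\beta)>0$. If $v_\p(\beta)=0$ then $\p\notin T$ and we apply Corollary~\ref{divides}. So $x$ and $y$ are $S$-units, and they satisfy
$$\alpha x+y=\alpha^2-1.$$
This unit equation has non-zero coefficients which do not depend on $\beta$. It has finitely many solutions and they can be effectively determined, see \cite[Section 5.4]{BG}. The same then holds for $\beta=\alpha-x$.
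\end{proof}

\begin{cor}
Let $\alpha$ and $\beta$ be elements of infinite order in the multiplicative group of a number field. For all but finitely many pairs $(a,b)$ of non-zero integers, $\alpha^a$ and $\beta^b$ have the same order modulo infinitely many primes.
\end{cor}
\begin{proof}
It suffices to apply Theorem~\ref{finite}(i) with $S=T$.
\end{proof}

By taking for $\sigma$ the complex conjugation, we find another class of pairs without exceptions:

\begin{thm}\label{sameside}
Let $K$ be a number field and let $\alpha$, $\beta$ be non-zero algebraic integers of $K$. Suppose that for every embedding $\tau$ of $K$ into $\mathbb C$ we have
$$(|\tau(\alpha)|-1)(|\tau(\beta)|-1)\geq 0,$$
and that the inequality is strict for some $\tau$. Then $\E$ is infinite.
\end{thm}
\begin{proof}
By the strict inequality, $\alpha$ and $\beta$ are not roots of unity. Suppose that the pair is exceptional. Since $\alpha$ and $\beta$ are integers, we have $D=1$ and $A\geq 1$. No prime in $T$ divides $\alpha\beta-1$, and for $\p\notin T$ we have $w_\p(-1)=v_\p(\alpha\beta-1)$. By Lemma~\ref{cosets} it follows that $\Psi(-1)=|\N_{K/\Q}(\alpha\beta-1)|$.

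Let $\sigma$ be the complex conjugation, so that $\chi(\sigma)=-1$. Theorem~\ref{identity} gives
$$\prod_\tau\big|\overline{\tau(\alpha)}-\tau(\beta)\big|\;\geq\;\prod_\tau\big|\tau(\alpha)\tau(\beta)-1\big|\;>\;0.$$
For all complex numbers $x$ and $y$ we have
$$|xy-1|^2-|\bar x-y|^2=(|x|^2-1)(|y|^2-1).$$
So each factor of the first product is at most the corresponding factor of the second one, and it is smaller for some $\tau$. This is a contradiction.
\end{proof}

Two Pisot numbers generating the same subfield of $\mathbb R$ satisfy the assumption of Theorem~\ref{sameside}. So do any two algebraic integers all of whose conjugates have absolute value greater than $1$, which includes the imaginary quadratic case of \cite{JP}.

\begin{exa}
Let $\alpha$ be a real quadratic unit of norm $-1$, for example the golden ratio, and let $b$ be a rational integer with $|b|\geq 2$. Then $\alpha$ and $b$ have the same order modulo infinitely many primes of $K=\Q(\alpha)$. Indeed, suppose that the pair is exceptional. We have $A=D=1$ and $\Delta_\sigma=\N_{K/\Q}(\alpha-b)$ for every $\sigma$. As in the previous proof, $\Psi(-1)=|\N_{K/\Q}(\alpha b-1)|$. If $t$ is the trace of $\alpha$, then \eqref{main} gives $|b^2-1-tb|=|b^2-1+tb|$. This is impossible because $b^2-1$ and $tb$ are non-zero.
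\end{exa}

\begin{rem}\label{limit}
Theorem~\ref{identity} does not by itself exclude every pair. Let $\alpha$ be a real quadratic unit of norm $1$ and let $\beta$ be the rational integer $\alpha+\alpha^{-1}$. Then $A=D=1$ and $\Delta_\sigma=1$ for every $\sigma$, which is compatible with $\E$ being empty. For such a pair Theorem~\ref{identity} only shows that $\E$ is either empty or infinite.
\end{rem}

\end{document}
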